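\documentclass[preprint]{aastex62}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Mass function and number density of stellar black holes as recovered with optimal accuracy from gravitational wave catalogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
About three hundred binary black hole mergers are now available for population studies. The $\tau$ statistic and Lynden-Bell's $C^-$ method have been used to derive the mass function, the mass evolution $m\propto(1+z)^\gamma$, and the number density of merging black holes. These tools require exact measurements and a sharp detection limit, and gravitational wave catalogs provide neither. Here we construct non-parametric estimators that allow for detector noise, unknown orientations and spins, and an unknown selection function near the threshold. We assume Gaussian noise, regular waveforms, and that sufficiently loud signals are not missed. For $N$ events and a population of smoothness $s$, the errors are proved to scale as $N^{-s/(2s+4)}$ for the local mass function and $N^{-s/(2s+3)}$ for the local number density. When distances can be identified from noise-free signals, the cumulative mass function and the index $\gamma$ are recovered with errors of $N^{-(s+1)/(2s+4)+\epsilon}$ and $N^{-1/2+\epsilon}$ for any $\epsilon>0$. No method can improve any of these exponents. The number density at a fixed positive redshift is also recoverable, but its worst-case error falls more slowly than every power of $N$. The results are analytical and asymptotic. Implications for current population studies are discussed.
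\end{abstract}

\section{Introduction}

The LIGO-Virgo-KAGRA (LVK) network has turned binary black hole (BBH) mergers into a statistical sample. Its latest population analysis uses 303 gravitational wave (GW) events, of which 298 are BBHs \citep{lvk26}. The mass function of these black holes (BHs), its evolution, and the comoving density of mergers are among the main clues to their origin.

\citet{dong24} studied these three quantities with 83 events. They combined the $\tau$ statistic \citep{ep92} with the $C^-$ method \citep{lb71}, and reported a broken power-law mass function, a mass--redshift dependence with $\gamma\simeq2.7$, and a number density $\rho\propto z^{-2.1}$. The approach is attractive because no functional form is imposed. However, it treats masses and redshifts as exact and the detection limit as a line in their plane. Real detections depend on orientation and noise, and a selection model that ignores the noise is known to be biased \citep{ef24}.

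Other studies account for these effects, mostly through the hierarchical likelihood \citep{mfg19}. Flexible reconstructions use autoregressive priors \citep{cf24}, binned rates \citep{heinzel25}, normalizing flows \citep{im26}, or iterated kernel estimates \citep{dent26}. Their conclusions can differ. For example, \citet{rinaldi24} found an evolving mass function, whereas \citet{lalleman25} and \citet{lvk26} found no significant evolution. Their accuracy is assessed by simulation or resampling \citep[e.g.,][]{mould26,dent26}. To our knowledge, none has a proved non-parametric error bound, and the best attainable accuracy has not been determined.

The closest theory is that of deconvolution. Gaussian errors of a fixed size allow only logarithmic convergence for densities of finite smoothness \citep{ch88,fan91}. \citet{dm08} showed that power-law convergence returns when enough observations have small errors. GW catalogs do contain such observations, since the number of events above a given signal-to-noise ratio (SNR) falls only as ${\rm SNR}^{-3}$ \citep{schutz11,ch14}. Inserting errors proportional to $1/{\rm SNR}$ into Theorem 2.1 of \citet{dm08} formally suggests the exponent $s/(2s+4)$ found below. That theorem concerns an untruncated sample with additive errors of known distribution, independent of the measured quantity. In a GW catalog, the errors depend on unknown source parameters, each mass is shifted by an unknown redshift, and the sample is selected.

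In this study, we solve the problem directly at the level of the strain data. We give estimators for all three quantities, bound their errors, and prove matching lower bounds on the convergence exponents. Section~\ref{sec:data} describes the catalog and our assumptions. Section~\ref{sec:method} develops the method. The results are derived in Section~\ref{sec:results} and discussed in Section~\ref{sec:conc}.

\section{BBH merger events}
\label{sec:data}

\subsection{The truncation line}
\label{sec:line}

We first show why the earlier result needs to be replaced. \citet{dong24} adopted the limit $m=10z^{1.2}$, in solar masses. The $C^-$ method is applied to the de-evolved mass $m'=m/(1+z)^\gamma$, for which the limit becomes $10z^{1.2}/(1+z)^\gamma$. This function peaks at $z=1.2/(\gamma-1.2)$. Its maximum is below 1.55 for their pre-merger value $\gamma=2.72$, and below 1.64 for their post-merger value $\gamma=2.63$.

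In their Table 1, all masses are at least 5.1 for $z\le0.5$, at least 11.3 for $0.5<z\le1$, and at least 20 for the two remaining events, which have $z\le1.18$. Every BH in both samples therefore has
\begin{equation}
m'\ge\min\left\{\frac{5.1}{1.5^{2.72}},\ \frac{11.3}{2^{2.72}},\ \frac{20}{2.18^{2.72}}\right\}>1.69 .
\end{equation}
Thus every object is counted as detectable at every redshift. With ties ordered arbitrarily, the $j$th object has $j-1$ comparable predecessors, and the $C^-$ product is $\prod_{j=2}^{i}[1+1/(j-1)]=i$. This is the raw cumulative count. With this truncation line, the method gives the density of detected mergers, with no correction for missed ones.

\subsection{Description of the catalog}

Let $\mu=\ln(m/M_\odot)$ and $u=\ln(1+z)$, so that $x=\mu+u$ is the logarithm of the redshifted mass. The mass $m$ can be that of a binary member or that of the remnant. The luminosity distance $D(z)$ is in units of $c/H_0$. We denote the other intrinsic parameters, such as the mass ratio and spins, by $\omega$. The angles, phase and arrival time are denoted by $\Omega$. They have a known distribution, independent of the other parameters, and $\langle\cdot\rangle$ is the average over it.

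The whitened network data of an event form a finite-dimensional vector,
\begin{equation}
d=S+n,\qquad S=H(x,\omega,\Omega)/D ,
\end{equation}
where $n$ is standard Gaussian noise and $H$ is the signal at unit distance. During an observing time $T$, the mergers form a Poisson process with mean
\begin{equation}
d\Lambda=T\,R(\mu,z,\omega)\,v(z)\,d\mu\,dz\,\nu(d\omega)\,d\Omega,
\qquad v(z)=\frac{1}{1+z}\frac{dV}{dz}.
\end{equation}
Here $V$ is the comoving volume and $\nu$ is an arbitrary, unknown probability distribution. We take $0<z\le z_{\max}$ and $\mu$ in a fixed bounded interval $I$. Write $R(\mu,z)=\int R\,d\nu$ and $\rho(z)=\int R(\mu,z)\,d\mu$. Following \citet{dong24}, we call the merger rate per comoving volume, $\rho$, the number density. The expected catalog size $N$ is proportional to $T$.

We make three assumptions throughout.
\begin{enumerate}
\item[(A1)] \emph{The waveform is smooth in mass.} $H$ is bounded and $|\partial_x^jH|\le C_j|H|$ for every $j$.

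\item[(A2)] \emph{A noise-free signal determines the redshifted mass and the sensitive volume.} There are smooth functions $X$, $W$ and $Y>0$ of $d\ne0$, with $X(\lambda d)=X(d)$, $W(\lambda d)=W(d)$ and $Y(\lambda d)=Y(d)/\lambda$ for $\lambda>0$. There is also an open cone $U$ containing the support of $W$, such that
\begin{equation}
\label{eq:A2}
X(H)=x\ \text{ whenever } H\in U,\qquad
\langle W(H)Y(H)^{-3}\rangle=1\ \text{ for all } x,\omega .
\end{equation}

\item[(A3)] \emph{Loud signals are not missed.} Selection depends only on the data, and every $d\in U$ with sufficiently large $|d|$ is cataloged.
\end{enumerate}
Thus $X$ is a point estimate of $x$, $Y$ is an effective distance, and $W$ is an inverse-volume weight. Orientations with $H=0$ count as zero in the average. Some results need one further assumption.
\begin{enumerate}
\item[(A4)] \emph{A noise-free signal in $U$ also determines the distance.} That is, $Y(H)=1$ for $H\in U$, so that $Y(S)=D$.
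\end{enumerate}
Section~\ref{sec:weights} derives (A2) and (A4) from standard identifiability conditions.

We consider two classes of populations. In the \emph{smooth class} $\mathcal P_s$, where $s>0$, the H\"older norm of order $s$ of $R(\cdot,\cdot,\omega)$ on $\mathbb R\times[0,z_{\max}]$ is bounded by a fixed constant. This means that the derivatives up to order $\lceil s\rceil-1$ are bounded, and the highest ones are H\"older continuous with exponent $s-\lceil s\rceil+1$. Any correlations among mass, redshift and spin are allowed.

In the \emph{separable class} $\mathcal Q$, which is the model of \citet{dong24},
\begin{equation}
\label{eq:sep}
R(\mu,z)=\rho(z)\,\psi(\mu-\gamma u),\qquad \rho(z)\asymp z^{B},\quad -3<B\le0 .
\end{equation}
Here $\psi$ is any probability density, and neither factor needs to be smooth. The index $\gamma$ is bounded because the masses stay in $I$. The subclass $\mathcal Q_s$ has $B=0$ and a bounded H\"older norm of order $s$ for $\psi$.

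Below, $c$ and $C$ are positive constants independent of $T$ and of the smoothing scales. The symbol $\asymp$ means equality up to such constants, and $O_p$ denotes a bound in probability. All upper bounds are uniform over the stated class.

\section{The non-parametric method}
\label{sec:method}

Our estimators are built from sums over events. For a Poisson process,
\begin{equation}
\label{eq:campbell}
\E\sum_i g(d_i)=\int\E\,g(S+n)\,d\Lambda,\qquad
\Var\sum_i g(d_i)=\int\E\,g(S+n)^2\,d\Lambda .
\end{equation}
For large $T$, every weight $g$ that we use is supported in the region covered by (A3). A sum over the catalog then equals the sum over all mergers, and the selection function drops out exactly.

\subsection{The extrapolated volume method}
\label{sec:extrap}

To resolve a width $h$ in $\mu$, we use events at distances of order $h$. Their mass errors, redshifts and evolutionary corrections are then all of order $h$, so one extrapolation in $h$ removes the resulting biases together. The ingredients are inverse-volume weighting \citep{schmidt68,fc93} and Richardson extrapolation. The latter has been used before for kernel bias \citep{ss77}, and a related extrapolation for measurement error \citep{cs94}.

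Choose a smooth kernel $K$ supported in $[-1,1]$ with $\int K=1$. Choose a smooth window $L\ge0$ supported in $[1,2]$ with $4\pi\int y^2L(y)\,dy=1$. For $\mu_0$ in the interior of $I$, define
\begin{equation}
\label{eq:A}
A_h=\frac{1}{Th^4}\sum_i W_i\,K\!\left(\frac{X_i-\mu_0}{h}\right)L\!\left(\frac{Y_i}{h}\right),\qquad
A^*_h=\frac{1}{Th^3}\sum_i W_i\,L\!\left(\frac{Y_i}{h}\right),
\end{equation}
where $X_i=X(d_i)$, and similarly for $W_i$ and $Y_i$. We now prove that, in $\mathcal P_s$ and for small $h$,
\begin{align}
\E A_h&=R(\mu_0,0)+\sum_{1\le l<s}c_lh^l+O(h^s),& \Var A_h&\le \frac{C}{Th^4},\label{eq:exp1}\\
\E A^*_h&=\rho(0)+\sum_{1\le l<s}c^*_lh^l+O(h^s),& \Var A^*_h&\le \frac{C}{Th^3},\label{eq:exp2}
\end{align}
with coefficients independent of $h$.

First, we change variables from $(\mu,z)$ to $(x,D)$:
\begin{equation}
d\Lambda=4\pi TD^2\tilde R\,dx\,dD\,\nu(d\omega)\,d\Omega,\qquad
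\tilde R(x,D,\omega)=\frac{R(x-u,z,\omega)}{(1+z)^3}\,\frac{d}{dD}\!\left(\frac{D}{1+z}\right),
\end{equation}
for a flat universe. The function $\tilde R$ has a bounded H\"older norm of order $s$, and $\tilde R(x,0,\omega)=R(x,0,\omega)$.

Second, we discard very large noise. The probability of $|n|>h^{-1/2}$ is at most $Ce^{-1/(4h)}$. The summands are bounded and the expected number of mergers is $O(T)$. These realizations therefore contribute less than $T$ times any power of $h$ to Equation~(\ref{eq:campbell}), and we may take $|n|\le h^{-1/2}$.

Third, we rescale. Since $Y(d)\asymp1/|d|$, a nonzero summand requires $|d|\asymp1/h$. Fix $(\omega,\Omega)$ and let $w=|H(\mu_0,\omega,\Omega)|$. If $w=0$, (A1) gives $H=0$ for all $x$, and there is no contribution. Otherwise, (A1) implies that $\tilde H=H/w$ has $|\tilde H|\asymp1$ and bounded derivatives in $x$. Put
\begin{equation}
x=\mu_0+h\xi,\qquad D=hwy,\qquad a_t=\tilde H(\mu_0+t\xi)+tyn ,
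\end{equation}
so that $d=a_h/(hy)$. The condition $|d|\asymp1/h$ confines $y$ to a fixed interval $[y_-,y_+]$ with $y_->0$. Hence $a_h$ lies within $y_+h^{1/2}$ of $\tilde H(x)$. For small $h$, $W(a_h)\neq0$ then implies $\tilde H(x)\in U$, and so $X(\tilde H(x))=x$. The summand of $A_h$ is therefore $G(h)$, where
\begin{equation}
G(t)=W(a_t)\,L\big(yY(a_t)\big)\,
K\!\left(\xi+y\int_0^1 n\cdot\nabla X\big(\tilde H(\mu_0+t\xi)+\lambda tyn\big)\,d\lambda\right).
\end{equation}
It vanishes unless $|\xi|\le C(1+|n|)$. Up to the discarded term,
\begin{equation}
\label{eq:mean}
\E A_h=4\pi\int\nu(d\omega)\left\langle w^3\,\E\iint y^2\,\tilde R(\mu_0+h\xi,hwy,\omega)\,G(h)\,d\xi\,dy\right\rangle ,
\end{equation}
where the ranges of $\xi$ and $y$ do not depend on $h$.

Finally, we expand. For $0\le t\le h$, the arguments of $X$, $Y$ and $W$ stay in a fixed compact set away from zero. The function $t\mapsto\tilde R(\mu_0+t\xi,twy,\omega)G(t)$ thus has a H\"older norm of order $s$ bounded by a polynomial in $|n|$. Taylor's formula gives a polynomial in $h$ of degree $\lceil s\rceil-1$, and a remainder whose integral is $O(h^s)$. Its coefficients are polynomially bounded in $n$, so the cut on $|n|$ can be removed from them at negligible cost.

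At $t=0$, the $\xi$ integral of $K$ is 1. The $y$ integral, including the factor $4\pi$, is $Y(\tilde H)^{-3}$. Since $w^3Y(\tilde H)^{-3}=Y(H)^{-3}$, Equation~(\ref{eq:A2}) makes the constant term equal to $R(\mu_0,0)$. The same substitution gives $\int\E\,G(h)^2d\Lambda\le CTh^4$. This proves Equation~(\ref{eq:exp1}).

For Equation~(\ref{eq:exp2}), omit $K$, leave $x$ unscaled, and take $w=|H(x,\omega,\Omega)|$. The Jacobian is now proportional to $h^3$, and the constant term is $\iint R(x,0,\omega)\,dx\,d\nu=\rho(0)$. The other steps are unchanged.

\subsection{The noise-corrected moment method}
\label{sec:moments}

The $\tau$ statistic needs no smoothness of $\psi$ or $\rho$. To keep this property, we correct the weights themselves for noise, using a truncated form of the inverse Gaussian smoothing series \citep[cf.][]{stef89}. In this subsection we assume (A4), a known cosmology, and a population in $\mathcal Q$.

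Let $\hat u(d)$ be the value of $u$ at the distance $Y(d)$, and let $\hat\mu=X-\hat u$. Take a small distance $r$ and a scale $h$ with $r\le h\le1$. Consider a function $f(\mu,u)$ that satisfies
\begin{equation}
\label{eq:f}
|\partial_\mu^a\partial_u^bf|\le C_{ab}\,h^{-a}r^{-b}\qquad(a,b\ge0)
\end{equation}
for bounded $\mu$ and $0\le u\le Cr$. For a fixed integer $k\ge1$, define
\begin{equation}
F=W\,L(Y/r)\,f(\hat\mu,\hat u),\qquad
\Sigma_r[f]=\sum_i\sum_{j=0}^{k-1}\frac{(-\Delta/2)^jF}{j!}(d_i),\qquad
M_r[f]=\frac{\Sigma_r[f]}{\Sigma_r[1]},
\end{equation}
where $\Delta$ is the Laplacian in $d$. The support of $F$ has $|d|\asymp1/r$. There, by homogeneity, the derivatives of order $l$ of $W$, $X$, $Y/r$ and $\hat u/r$ are $O(r^l)$. Those of $F$ are thus $O((r/h)^l)$.

Without noise, (A2) and (A4) give $F(S)=W(H)L(D/r)f(\mu,u)$ and $\langle W(H)\rangle=1$. Consequently,
\begin{equation}
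\int F(S)\,d\Lambda=N_r\bar f,\qquad N_r=\int L(D/r)\,d\Lambda\asymp Tr^{3+B},
\end{equation}
where $\bar f$ is the mean of $f$ over the intrinsic population, weighted by $L(D/r)$.

To include noise, let $P_tF(S)=\E F(S+\sqrt t\,n)$, which obeys $\partial_tP_t=P_t\Delta/2$. The $t$ derivative of $P_t\sum_{j<k}(-t\Delta/2)^jF/j!$ telescopes. Integrating it gives the exact identity
\begin{equation}
\label{eq:heat}
\E\sum_{j<k}\frac{(-\Delta/2)^jF}{j!}(S+n)-F(S)
=\int_0^1\frac{(-t)^{k-1}}{(k-1)!}\,P_t(\Delta/2)^kF(S)\,dt .
\end{equation}
For $S+\sqrt t\,n$ to lie in the support of $F$, we need either $D\le Cr$ or $|n|\ge c/r$. The expected number of such mergers is at most $CTr^{3+B}+CTe^{-c/r^2}\le CN_r$. Equations~(\ref{eq:campbell}) and (\ref{eq:heat}) then yield
\begin{equation}
\label{eq:bv}
\left|\frac{\E\Sigma_r[f]}{N_r}-\bar f\right|\le C\left(\frac rh\right)^{2k},\qquad
\Var\frac{\Sigma_r[f]}{N_r}\le\frac{C}{N_r}.
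\end{equation}
As $r\to0$ and $N_r\to\infty$, it follows that
\begin{equation}
\label{eq:M}
M_r[f]=\bar f+O_p\big((r/h)^{2k}+N_r^{-1/2}\big).
\end{equation}

The variance is smaller for a narrow function. Suppose that $\psi$ is bounded and that $f$ vanishes for $|\mu-\gamma u-\mu_0|>2h$. As before, noise with $|n|>r^{-1/2}$ is negligible. Any other contributing event has $S\in U$ and $D\asymp r$, and its error in $\mu-\gamma u$ is at most $Cr|n|$. Its true parameters thus satisfy $|\mu-\gamma u-\mu_0|\le Ch(1+|n|)$. The expected number of such events is at most $ChN_r$, so
\begin{equation}
\label{eq:strip}
\Var\big(\Sigma_r[f]/N_r\big)\le Ch/N_r .
\end{equation}

\subsection{Construction of the weights}
\label{sec:weights}

For a single detector and the dominant harmonic, $H$ is a template multiplied by an angular factor. Suppose that the normalized templates form a smoothly embedded compact family. Near this family, take $X$ to be the best-fit $x$, $Y=1/|d|$, and $W=1/\langle|H|^3\rangle$ at the best-fit intrinsic parameters. Cut $W$ off smoothly at large mismatch. Equation~(\ref{eq:A2}) then holds, although the distance itself is not measurable. So Section~\ref{sec:extrap} does not require breaking the distance--inclination degeneracy.

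For a general network, suppose that $\theta=(x,\omega,\Omega)$ ranges over a compact set, near which $H$ is smooth and nonzero. Then (A2) and (A4) hold if, for every $(x,\omega)$, there is \emph{one} allowed $\Omega$ at which
\begin{enumerate}
\item[(i)] the Fisher matrix of $(\theta,D)$ is nonsingular, and
\item[(ii)] no other $\theta$ gives the same normalized signal $P=H/|H|$.
\end{enumerate}

Indeed, (i) makes $P$ an immersion at that point. It therefore has a smooth local left inverse $\hat\theta$, defined on an open set $O$ of the unit sphere. By (ii) and compactness, $O$ can be shrunk until $\hat\theta(P(\theta))=\theta$ for every source with $P(\theta)\in O$. Take a smooth $\beta\ge0$ supported in $O$ and positive at the chosen signal. Then $\langle\beta(P)\rangle>0$ near the chosen $(x,\omega)$.

Finitely many such patches, labeled by $l$, make $\bar\beta(x,\omega)=\sum_l\langle\beta_l(P)\rangle$ positive everywhere. Extend $\bar\beta$ as a smooth positive function. Choose smooth $\pi_l\ge0$ supported in $O_l$, whose sum is at most 1 and equals 1 on a neighborhood of the supports of the $\beta_l$. Let $U$ be the cone over that neighborhood, and set
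\begin{equation}
W=\sum_l\frac{\beta_l}{\bar\beta(\hat x_l,\hat\omega_l)},\qquad
X=\sum_l\pi_l\hat x_l,\qquad
|d|\,Y=1+\sum_l\pi_l\big(|H(\hat\theta_l)|-1\big),
\end{equation}
with the right-hand sides evaluated at $d/|d|$. For $H\in U$ these give $X(H)=x$ and $Y(H)=1$. They also give $\langle W(H)\rangle=1$, as required. Degenerate orientations, such as face-on ones, can simply receive zero weight.

\section{Results}
\label{sec:results}

\subsection{Mass distribution function}

For an integer $k\ge s$, define the extrapolated estimates
\begin{equation}
\label{eq:rich}
\hat R=\sum_{j=1}^k(-1)^{j-1}\binom kjA_{jh},\qquad
\hat\rho=\sum_{j=1}^k(-1)^{j-1}\binom kjA^*_{jh_*}.
\end{equation}
For example, $\hat R=2A_h-A_{2h}$ when $k=2$.

\textbf{Result 1.} \emph{Assume (A1)--(A3), and take $h=T^{-1/(2s+4)}$ and $h_*=T^{-1/(2s+3)}$. In $\mathcal P_s$, for large $T$,}
\begin{equation}
\label{eq:res1}
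\E\big[\hat R-R(\mu_0,0)\big]^2\le CT^{-2s/(2s+4)},\qquad
\E\big[\hat\rho-\rho(0)\big]^2\le CT^{-2s/(2s+3)} .
\end{equation}
\emph{If $\rho(0)\ge c$, the ratio $\hat R/\hat\rho$ gives the normalized local mass function with error $O_p(T^{-s/(2s+4)})$. For a separable population, this function is $\psi(\mu_0)$.}

To see this, note that the coefficients in Equation~(\ref{eq:rich}) sum to 1, while $\sum_j(-1)^{j-1}\binom kj j^l=0$ for $1\le l<k$. All the terms $c_lh^l$ in Equation~(\ref{eq:exp1}) therefore cancel, and the mean squared error of $\hat R$ is at most $C[h^{2s}+(Th^4)^{-1}]$. That of $\hat\rho$ is at most $C[h_*^{2s}+(Th_*^3)^{-1}]$. The stated scales give Equation~(\ref{eq:res1}).

The coefficients $c_l$ never have to be computed. In particular, no prior de-evolution of the masses is needed.

\subsection{Evolution indices}

We replace the condition $\tau=0$ by the explicit estimate
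\begin{equation}
\hat\gamma=\frac{M_r[u\mu]-M_r[u]M_r[\mu]}{M_r[u^2]-M_r[u]^2},\qquad r=T^{-1/(4k+3)} .
\end{equation}

\textbf{Result 2.} \emph{Assume (A1)--(A4). In $\mathcal Q$, for every fixed $k\ge1$,}
\begin{equation}
\label{eq:res2}
\hat\gamma-\gamma=O_p\big(T^{-(2k-1)/(4k+3)}\big).
\end{equation}
\emph{Thus the error $T^{-1/2+\epsilon}$ is attainable for any $\epsilon>0$, with $\psi$ and $\rho$ both unknown. If $\rho\propto(1+z)^\kappa$ or $\rho\propto z^B$, with the index in a compact interval, that index can be estimated at least as accurately.}

Apply Equation~(\ref{eq:M}) with $h=1$ to $u/r$, $u^2/r^2$, $\mu$ and $\mu u/r$. Since $N_r\ge cTr^3=cr^{-4k}$, each of these means is recovered with error $O_p(r^{2k})$. The weight $L(D/r)$ depends only on redshift, so Equation~(\ref{eq:sep}) gives exactly $\Cov(u,\mu)=\gamma\Var(u)$ in the weighted population. Moreover, $\Var(u/r)\ge c$, because $u/r$ has a bounded probability density there. The slope of $\mu$ against $u/r$, which is $\gamma r$, is thus recovered with error $O_p(r^{2k})$. Dividing by $r$ proves Equation~(\ref{eq:res2}).

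For either power law, $\bar u/r$ is a known function of the index, with
\begin{equation}
\frac{\partial(\bar u/r)}{\partial\kappa}=r\Var(u/r)\ge cr,\qquad
\frac{\partial(\bar u/r)}{\partial B}=\Cov(u/r,\ln z)\ge c .
\end{equation}
The last inequality holds because $\ln z$ increases with $u/r$ at a slope of order 1 within the window. Choosing the index whose $\bar u$ is closest to $M_r[u]$ gives the errors $O_p(r^{2k-1})$ and $O_p(r^{2k})$, respectively.

\subsection{Cumulative mass function}

The quantity that the $C^-$ method aims at is $\Psi(\mu_0)=\int_{\mu_0}^\infty\psi$. We estimate it scale by scale, taking broad structure from a large volume and fine structure from a small one.

\textbf{Result 3.} \emph{Assume (A1)--(A4). In $\mathcal Q_s$, for every $\epsilon>0$, there is an estimate with}
\begin{equation}
\label{eq:res3}
\hat\Psi-\Psi(\mu_0)=O_p\big(T^{-(s+1)/(2s+4)+\epsilon}\big).
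\end{equation}

Choose $K$ with vanishing moments of orders $1,\dots,\lceil s\rceil$. Let $h_j=2^{-j}$ for $0\le j\le J$, where $h_J\asymp T^{-1/(2s+4)}$. Define the smoothed steps and their differences,
\begin{equation}
\Theta_j(\mu')=\int_{-\infty}^{(\mu'-\mu_0)/h_j}K(t)\,dt,\qquad e_0=\Theta_0,\qquad e_j=\Theta_j-\Theta_{j-1}.
\end{equation}
For $j\ge1$, $e_j$ vanishes outside $|\mu'-\mu_0|\le2h_j$. Hence $\bar e_j=\int e_j\psi$ is $O(h_j)$. By Taylor's formula,
\begin{equation}
\label{eq:cumbias}
\sum_{j=0}^J\bar e_j=\int K(t)\,\Psi(\mu_0+h_Jt)\,dt=\Psi(\mu_0)+O(h_J^{s+1}).
\end{equation}
Fix $0<\eta<\min(1/12,\,2\epsilon/3)$ and $k\ge1/\eta$. With $\hat\gamma$ restricted to the allowed bounded range, set
\begin{equation}
\hat\Psi=\sum_{j=0}^JM_{r_j}\big[e_j(\mu-\hat\gamma u)\big],\qquad r_j=h_jT^{-\eta}.
\end{equation}

First use the true $\gamma$ in this sum. By separability, the weighted mean of $e_j(\mu-\gamma u)$ is $\bar e_j$ at every radius. Equations~(\ref{eq:bv}) and (\ref{eq:strip}) bound the root mean square of $(\Sigma_{r_j}[e_j]-\bar e_j\Sigma_{r_j}[1])/N_{r_j}$ by
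\begin{equation}
C\left[T^{-2k\eta}+(h_j/N_{r_j})^{1/2}\right]\le C\,T^{(3\eta-1)/2}/h_j .
\end{equation}
By Chebyshev's inequality, the probability that any $\Sigma_{r_j}[1]$ falls below $N_{r_j}/2$ is at most $C\sum_jN_{r_j}^{-1}\le CT^{3\eta-1}h_J^{-3}$. This tends to zero. Summing the geometric series gives a total error of $O_p(T^{(3\eta-1)/2}/h_J)$. Both this and the bias in Equation~(\ref{eq:cumbias}) are within the bound~(\ref{eq:res3}).

It remains to replace $\gamma$ by $\hat\gamma$. The derivative $\partial_\gamma e_j(\mu-\gamma u)=-ue_j'$ satisfies Equation~(\ref{eq:f}) uniformly for bounded $\gamma$. Each event's weight thus changes by at most $C|\hat\gamma-\gamma|$. The expected number of events with $|d|\asymp1/r_j$ is $O(N_{r_j})$. The total change is therefore $O_p(J|\hat\gamma-\gamma|)=O_p(T^{-1/2+\eta}\ln T)$, by Result 2. This is also within the bound, which completes the proof.

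\subsection{Number density of BHs}

The local density is given by Result 1. At positive redshift, we have the following statement.

\textbf{Result 4.} \emph{Assume (A1)--(A4). For every $0<z_0<z_{\max}$, there is an estimate of $\rho(z_0)$ whose mean squared error tends to zero uniformly in $\mathcal P_s$.}

Take an open ball inside the region covered by (A3). The functions $S\mapsto\E g(S+n)$, with $g$ continuous and supported in this ball, are uniformly dense among continuous functions vanishing at infinity. Otherwise, the Hahn--Banach and Riesz theorems would give a nonzero finite signed measure whose Gaussian convolution vanishes on the ball. This convolution is analytic, so it would vanish everywhere. Taking Fourier transforms then shows that the measure is zero, a contradiction.

Now let $f(z)\ge0$ be continuous and supported within a small distance $\delta$ of $z_0$, with $\int fv\,dz=1$. The function $F=Wf(z(Y))$ is continuous with compact support, and
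\begin{equation}
T^{-1}\int F(S)\,d\Lambda=\int f\rho v\,dz=\rho(z_0)+O(\delta^{\min(s,1)}).
\end{equation}
Choose $g_\delta$ such that $|\E g_\delta(S+n)-F(S)|\le\delta$ for all $S$. Then $T^{-1}\sum_ig_\delta(d_i)$ has bias $O(\delta^{\min(s,1)})$ and variance at most $C\sup g_\delta^2/T$. Letting $\delta$ decrease slowly enough with $T$ proves the result.

\subsection{Optimality of the method}
\label{sec:lower}

Consider a reference population $R=\rho_0(z)\psi_0(\mu-\gamma u)$ that is independent of $\omega$ and lies strictly inside the bounds defining our classes, with $B=0$. Let $\rho_0>0$ and $\sqrt{\psi_0}$ be smooth, and let $\psi_0(\mu_0)>0$.

\textbf{Result 5.} \emph{Assume (A1) and any selection based on the data. For each quantity below, every estimator, and all large $T$, there is a separable population in $\mathcal P_s\cap\mathcal Q_s$ for which, with probability at least $1/(4e)$, the error is at least}
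\begin{equation}
\label{eq:res5}
\begin{array}{ll}
cT^{-s/(2s+4)} & \text{for }\psi(\mu_0),\\
cT^{-(s+1)/(2s+4)} & \text{for }\Psi(\mu_0),\\
cT^{-1/2} & \text{for }\gamma,\\
cT^{-s/(2s+3)} & \text{for }\rho(0),\\
c_lT^{-s/(2s+2l+1)} & \text{for }\rho(z_0),\ 0<z_0<z_{\max},\text{ and any fixed integer }l\ge1 .
\end{array}
\end{equation}

We use Le Cam's two-point method \citep[][Chapter 2]{tsy09}. Two Poisson processes with intensities $\lambda_0$ and $\lambda_1$ have the Hellinger affinity $e^{-\mathcal H^2/2}$, where
\begin{equation}
\mathcal H^2=\int\big(\sqrt{\lambda_1}-\sqrt{\lambda_0}\big)^2\le\int\frac{(\lambda_1-\lambda_0)^2}{\lambda_0}.
\end{equation}
The two error probabilities of any test sum to at least half the squared affinity. So if $\mathcal H^2\le1$, any estimator errs by at least half the difference between the two true values, with probability at least $1/(4e)$ under one of them.

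Giving the observer more information can only help. We therefore reveal the data of all undetected mergers, together with some true source parameters. Let $b$ be smooth, supported in $[-1,1]$, and equal to $e^t$ near $t=0$. Let $\zeta>0$ be a small constant.

For the mass function, write $\mu'=\mu-\gamma u$ and add to $\psi_0$ the perturbation
\begin{equation}
\label{eq:ripple}
\delta\psi(\mu')=\zeta h^sb''\big((\mu'-\mu_0)/h\big).
\end{equation}
It has zero integral and H\"older norm $O(\zeta)$, so the population stays in both classes. It changes $\psi(\mu_0)$ by $\zeta h^s$ and $\Psi(\mu_0)$ by $-\zeta h^{s+1}$.

Reveal $(z,\omega,\Omega)$ for every merger. Let $p(d|\mu')$ be the Gaussian density of the data at fixed $(z,\omega,\Omega)$, and define
\begin{equation}
\chi^2=\int\frac{\left(\int\delta\psi\,p\,d\mu'\right)^2}{\int\psi_0\,p\,d\mu'}\;{\rm d}d .
\end{equation}
The Cauchy--Schwarz inequality gives $\chi^2\le\int\delta\psi^2/\psi_0\le C\zeta^2h^{2s+1}$. For distant sources a better bound follows from two integrations by parts,
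\begin{equation}
\int\delta\psi\,p\,d\mu'=\zeta h^{s+2}\int b\,\partial_{\mu'}^2p\,d\mu',\qquad
\frac{\partial_{\mu'}^2p}{p}=(S'\cdot n)^2-|S'|^2+S''\cdot n ,
\end{equation}
where primes on $S$ denote $\mu'$ derivatives. The mean square of the last expression is $2|S'|^4+|S''|^2\le CD^{-4}$. Applying Cauchy--Schwarz again gives $\chi^2\le C\zeta^2h^{2s+5}D^{-4}$. Integrating the smaller of the two bounds over the sources, we obtain
\begin{equation}
\label{eq:h4}
\mathcal H^2\le CT\zeta^2h^{2s+1}\int_0^\infty D^2\min\left(1,\frac{h^4}{D^4}\right)dD=\frac43CT\zeta^2h^{2s+4}.
\end{equation}
Taking $h=T^{-1/(2s+4)}$ and $\zeta$ small proves the first two lines of Equation~(\ref{eq:res5}).

For the next two lines, reveal all source parameters. Shifting $\gamma$ by $\zeta T^{-1/2}$ gives $\mathcal H^2\le C\zeta^2$, since $\sqrt{\psi_0}$ is smooth. Adding $\delta\rho=\zeta h^sb(z/h)$ to $\rho_0$ gives $\mathcal H^2\le CT\zeta^2h^{2s+3}$, since $v(z)\le Cz^2$. We then take $h=T^{-1/(2s+3)}$.

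For the last line, reveal $(\mu',\omega,\Omega)$ and add $\delta\rho=\zeta h^sb^{(l)}((z-z_0)/h)$. Integrating by parts $l$ times gives
\begin{equation}
\int\delta\rho\,v\,p(d|z)\,dz=(-1)^l\zeta h^{s+l}\int b\;\partial_z^l(vp)\,dz .
\end{equation}
Near $z_0>0$, every $z$ derivative of $S=H(\mu'+(1+\gamma)u,\omega,\Omega)/D$ is bounded. Thus $\partial_z^l(vp)/p$ is a polynomial in $n$ with bounded coefficients. Cauchy--Schwarz gives $\mathcal H^2\le C_lT\zeta^2h^{2s+2l+1}$. Taking $h=T^{-1/(2s+2l+1)}$ completes the proof.

\section{Conclusions and Discussion}
\label{sec:conc}

We have constructed non-parametric estimators of the BH mass function, its evolution index, and the number density, and proved their consistency under GW noise and selection. Table~\ref{tab:1} collects the optimal exponents. For the local mass function and local density, the upper and lower bounds agree up to constants. For the cumulative mass function and $\gamma$, they agree up to $N^\epsilon$.

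\begin{table}[htbp]
\centering
\caption{Optimal exponent $p$ of the worst-case error $N^{-p}$. The last column gives the standard values for a complete sample with exact measurements.}
\label{tab:1}
\begin{tabular}{lccc}
\hline\hline
Quantity & Class & GW catalog & Exact data\\
\hline
Local mass function & $\mathcal P_s$ & $s/(2s+4)$ & $s/(2s+1)$ if separable\\
Cumulative mass function & $\mathcal Q_s$ & $(s+1)/(2s+4)$ & $1/2$\\
Evolution index $\gamma$ & $\mathcal Q$, $B=0$ & $1/2$ & $1/2$\\
Local density $\rho(0)$ & $\mathcal P_s$ & $s/(2s+3)$ & $s/(2s+3)$\\
Density $\rho(z_0)$, $z_0>0$ & $\mathcal P_s$ & $0$ & $s/(2s+1)$\\
\hline
\end{tabular}
\end{table}

The first implication concerns evolution. Section~\ref{sec:line} shows that $\rho\propto z^{-2.1}$ and $\gamma\simeq2.7$ describe the detected sample. They therefore do not conflict with the rising intrinsic rate, or the absence of significant mass evolution, reported by \citet{lvk26}. Result 2 shows that the intrinsic indices can be measured at almost the parametric rate, with no model for the mass function or the detection threshold.

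The second concerns fine structure in the mass function. Equation~(\ref{eq:h4}) also holds with $s=0$. A ripple of the form~(\ref{eq:ripple}), with fixed height and width $h$, thus cannot be detected when $Nh^4\to0$. At fixed sensitivity, halving this limiting width takes sixteen times as many events, compared with twice as many for exact masses. The bound holds even if every redshift is known, so host galaxy identifications would not change the exponent.

The third concerns the merger history. Result 5 applies to all estimators, including those derived from hierarchical posteriors. An error bar on $\rho(z_0)$ that shrinks as a power of $N$ must therefore rely on more than finite smoothness of $\rho$.

Our analysis has several limitations. We have not applied the estimators to LVK data, and we report no new measured values. The results are asymptotic, their constants have not been evaluated, and the smoothing scales depend on $s$. The explicit estimators use only the loud part of a catalog, so model-based analyses are likely to give much narrower intervals at the present sample size. We have given sufficient conditions for (A2) and (A4), but have not verified them for a specific precessing waveform model. Finally, glitches, calibration errors and waveform errors are not included. These matter most for loud events and should be the next effects to be examined.

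\end{document}
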